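# On the Yang–Baxter map associated with a matrix pencil and an integrable discretization of the massive Thirring model in any number of light-cone coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We associate a birational Yang–Baxter map with an arbitrary matrix pencil $A-zB$. Constant pencils give the known maps for matrix solitons, and the pencil $\mathrm{diag}(I,zI)$ gives Tsuchida's map for the discrete massive Thirring model. Pencils with more eigenvalues give new maps, for which all factors in the Yang–Baxter equation have a simultaneous continuous limit. The limit is a compatible system of Thirring models in any number of light-cone coordinates, and the lattice approximates it to second order. For definite Hermitian pencils, the map has no singularities and preserves a volume and a charge. We also identify the map with the scattering of line solitons of a matrix modified KP equation, which answers a question of Tsuchida.

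## 1 Introduction

Drinfeld [1] asked for maps of sets that solve the equation
$$
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}. \tag{1.1}
$$
Following Veselov [2], such solutions are called Yang–Baxter maps. Tsuchida proposed to single out those that have a continuous limit. After treating a map related to the principal chiral model [3], he constructed in [4] a matrix-valued Yang–Baxter map with the expansion
$$
R_{12}:(q,u)\mapsto\bigl(q+hf(q,u)+\cdots,\ u+\varDelta\, g(q,u)+\cdots\bigr), \tag{1.2}
$$
whose limit is the massive Thirring model in light-cone coordinates. Other discretizations of this model, for scalar fields in two independent variables, are given in [5–8].

Three issues remain after [4]. The Thirring limit is obtained for $R_{12}$ only. The map has poles, even under the Hermitian conjugation reduction. Finally, [4] closes by asking how the map can be characterized in terms of the matrix modified KP (mKP) equation.

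In this paper, we settle all three by showing that the map of [4] belongs to a family indexed by arbitrary, possibly rectangular or singular, pencils $K(z)=A-zB$. The results are as follows.

* Every pencil defines an explicit birational Yang–Baxter map, and the case $K(z)=\mathrm{diag}(I,zI)$ contains the map of [4] with all its parameters (Theorem 4).
* For a Hermitian pencil $zI-S$ with $d$ eigenvalues, every $R_{ij}$ with $1\le i<j\le d$ has an expansion of the form (1.2). The lattice converges with second-order accuracy to a Thirring system in $d$ light-cone coordinates (Theorem 2).
* For a definite Hermitian pencil, the map is a volume-preserving diffeomorphism of a product of compact Grassmannians (Theorem 5).
* The map relates the polarizations of line solitons of a matrix mKP equation (Theorem 3).

The case $B=O$ is due to Goncharenko and Veselov [9] and, for rectangular $A$, to Dimakis and Müller-Hoissen [10]. Our residue arguments adapt the dressing method for rational loops (see [11]). The products $XK(z)Y$ are a simple instance of compatible associative multiplications [12], and the corresponding continuous chiral models were introduced by Golubchik and Sokolov [13]. Pencils also occur in [14], but there the Lax matrix itself is a pencil, whereas here the pencil defines the multiplication.

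Section 2 constructs the continuous and discrete models. Section 3 treats the mKP solitons, and section 4 the Yang–Baxter map. Section 5 contains concluding remarks.

## 2 Multi-time massive Thirring model

### 2.1 Continuous model

The matrix massive Thirring model in light-cone coordinates is (see [4,15])
$$
\mathrm{i}q_t+u-qu^\dagger u=O,\qquad \mathrm{i}u_x-q+qq^\dagger u=O. \tag{2.1}
$$
To extend it, take distinct real numbers $s_1,\dots,s_d$ and put
$$
K(z)=zI-S,\qquad S=\mathrm{diag}(s_1I_{M_1},\dots,s_dI_{M_d}),\qquad n=M_1+\dots+M_d. \tag{2.2}
$$
The unknowns are $M_i\times M_k$ matrices $\beta_{ik}$ $(i\ne k)$ depending on $x_1,\dots,x_d$. We write $\beta_i=(\beta_{ik})_{k\neq i}$ and set $\beta_{ii}=O$.

Let $w_i$ be the $n\times(n-M_i)$ matrix whose $i$th block row is $\beta_i$ and whose other rows form the identity matrix. Let $\ell_i$ be the block row with $I$ in position $i$ and $-\beta_{ik}$ in position $k\ne i$, so that $\ell_iw_i=O$. The matrix $w_i^\dagger K(s_i)w_i=\mathrm{diag}((s_i-s_k)I)_{k\ne i}$ is constant and invertible. Hence
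$$
P_i=w_i\bigl(w_i^\dagger K(s_i)w_i\bigr)^{-1}w_i^\dagger
$$
is quadratic in $\beta_i$. We consider the system
$$
\partial_j\beta_i=f_{ij}(\beta_i,\beta_j):=\frac{\mathrm{i}}{s_i-s_j}\,\ell_iP_jK(s_i)w_i,\qquad j\ne i. \tag{2.3}
$$
The $k$th block of $\ell_iw_j$ is $\delta_{ik}I-\beta_{ik}-\beta_{ij}\beta_{jk}$, so in components (2.3) reads
$$
\begin{aligned}
\partial_j\beta_{ik}&=-\mathrm{i}\Bigl(\frac1{s_i-s_j}+\frac1{s_j-s_k}\Bigr)(\beta_{ik}+\beta_{ij}\beta_{jk}),\qquad k\ne i,j,\\
\partial_j\beta_{ij}&=\mathrm{i}\sum_{k\ne j}\frac{(\delta_{ik}I-\beta_{ik}-\beta_{ij}\beta_{jk})\,\beta_{jk}^\dagger}{s_j-s_k}.
\end{aligned}
$$

In each $(x_i,x_j)$-plane, the equations for $\beta_i,\beta_j$ form a closed system. They admit the reduction $\beta_{ik}=\beta_{jk}=O$ for $k\neq i,j$, which is exactly (2.1) with
$$
q=\beta_{ij},\quad u=\beta_{ji}^\dagger,\quad t=\frac{x_j}{s_j-s_i},\quad x=\frac{x_i}{s_i-s_j}.
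$$

Equation (2.3) says that $\partial_jw_i=\mathrm{i}P_jK(s_i)w_i/(s_i-s_j)$ modulo the columns of $w_i$. It follows that
$$
\partial_jP_i=\frac{\mathrm{i}}{s_i-s_j}\bigl(P_jK(s_i)P_i-P_iK(s_i)P_j\bigr),
$$
which is the zero-curvature condition for $\partial_j\Psi=\mathrm{i}P_jK(z)\Psi/(z-s_j)$. Each plane thus carries a reduction of a chiral model of the type studied in [13].

### 2.2 Discrete Lax matrices

Now let $K(z)=A-zB$ be any complex $n'\times n$ pencil. On rational $n\times n'$ matrix functions of $z$ that vanish at infinity, define
$$
X\star Y=X+Y+XK(z)Y.
$$
Because $K$ has degree at most one, $X\star Y$ again vanishes at infinity. The product is associative with unit $O$, and $X^{-1}$ will denote the $\star$-inverse of such a function. The matrices
$$
L_X=I+XK,\qquad L'_X=I+KX
$$
are multiplicative in $X$ and satisfy $KL_X=L'_XK$. A prime never denotes a derivative.

Since $X\star F\star Y=X+L_X(Y+FL'_Y)$, at a simple pole of $F$ where $X$ and $Y$ are holomorphic we have
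$$
\operatorname{Res}(X\star F\star Y)=L_X(\operatorname{Res}F)L'_Y. \tag{2.4}
$$
We call $F$ *regular* at a point if $F$ and $F^{-1}$ are both holomorphic there. The matrices $L_F$ and $L_F'$ are invertible at such a point.

Fix complex numbers $a\ne b$ and an integer $N\geq1$. A *polarization* $\mathbf w=(w,w')$ consists of an $n\times N$ matrix and an $N\times n'$ matrix, both of rank $N$. We identify $(w,w')$ with $(wg,g'w')$ for $g,g'\in GL_N$, so $\mathbf w$ is a point of a product of two Grassmannians. Put $G(z)=w'K(z)w$, and call $\mathbf w$ *admissible* if $G(a)$ and $G(b)$ are invertible. We always assume that $K(a)$ and $K(b)$ have rank at least $N$, so admissible polarizations form a dense open set.

The *simple element* attached to $\mathbf w$ and its Lax matrix are
$$
X(\mathbf w)=\frac{a-b}{z-a}\,wG(b)^{-1}w',\qquad
L(\mathbf w;z)=I+\frac{a-b}{z-a}\,wG(b)^{-1}w'K(z). \tag{2.5}
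$$
From $(a-b)G(z)=(z-b)G(a)-(z-a)G(b)$ we obtain
$$
Lw=\frac{z-b}{z-a}\,wG(b)^{-1}G(a),\qquad w'L'=\frac{z-b}{z-a}\,G(a)G(b)^{-1}w'. \tag{2.6}
$$

**Lemma 1.** *The inverse of $X(\mathbf w)$ is obtained by interchanging $a$ and $b$. Conversely, if $Z/(z-a)\neq O$ has an inverse of the form $Y/(z-b)$, then it is a simple element.*

*Proof.* The first claim follows from $X\star Y=X+L_XY$ and (2.6). For the converse, the two inverse relations give
$$
(b-a)Z=ZK(a)Y=YK(a)Z,\qquad (a-b)Y=ZK(b)Y=YK(b)Z.
$$
Hence $Y$ and $Z$ have the same column space and the same row space. Write $Z=wCw'$ and $Y=w\tilde Cw'$ with $w,w'$ of full rank and $C,\tilde C$ invertible. Then $G(a)=(b-a)\tilde C^{-1}$ and $G(b)=(a-b)C^{-1}$. ∎

If $F$ is regular at $a$ and $b$, we define the dressed polarization
$$
\mathbf w^F=\bigl(L_F(b)w,\ w'L'_F(a)^{-1}\bigr). \tag{2.7}
$$
It satisfies $(\mathbf w^F)^H=\mathbf w^{H\star F}$.

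**Lemma 2.** *If $\mathbf w$ and $\mathbf w^F$ are admissible, then $X(\mathbf w^F)\star F\star X(\mathbf w)^{-1}$ is regular at $a$ and $b$.*

*Proof.* The poles at $a$ and $b$ are at most simple. By (2.4) and (2.7), the residue at $a$ contains the factor $w'L'_{X(\mathbf w)^{-1}}(a)$. The residue at $b$ contains the factor $L(\mathbf w^F;b)L_F(b)w$. Both factors vanish by (2.6). The inverse is an expression of the same form, with $(\mathbf w,F)$ replaced by $(\mathbf w^F,F^{-1})$. ∎

The matrices $L$ and $L'$ are unchanged under a Möbius transformation $z=(c_1\hat z+c_2)/(c_3\hat z+c_4)$, provided that $a,b$ are transformed accordingly and $K$ is replaced by $(c_3\hat z+c_4)K(z)$. This follows by substitution in (2.5).

### 2.3 Fully discrete equations of motion

Assign parameters $(a_i,b_i,N_i)$ to each direction of $\mathbb Z^d$, with all $a_i,b_i$ pairwise distinct. Attach a polarization $\mathbf w_i(m)$ to the edge from $m$ to $m+\mathbf e_i$. Let $T_j$ be the shift in direction $j$, and abbreviate $X_i=X(\mathbf w_i)$, $L_i=L_{X_i}$, $L_i'=L_{X_i}'$. The discrete zero-curvature condition is
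$$
X(T_j\mathbf w_i)\star X_j=X(T_i\mathbf w_j)\star X_i. \tag{2.8}
$$

**Theorem 1.** *For admissible polarizations, (2.8) is equivalent to the equations*
$$
T_j\mathbf w_i=\bigl(L_j(b_i)w_i,\ w_i'L_j'(a_i)^{-1}\bigr),\qquad i\ne j. \tag{2.9}
$$
*These equations are multidimensionally consistent, and they imply*
$$
T_j\mathbf w_i=\bigl(L(T_i\mathbf w_j;a_i)w_i,\ w_i'L'(T_i\mathbf w_j;b_i)^{-1}\bigr). \tag{2.10}
$$

*Proof.* Put $\hat X_i=X(T_j\mathbf w_i)$ and $H=\hat X_i\star X_j\star X_i^{-1}$. By (2.4),
$$
\begin{aligned}
\operatorname{Res}_{a_j}H&=\hat L_i(a_j)\,(\operatorname{Res}X_j)\,L_i'(a_j)^{-1},\\
\operatorname{Res}_{b_j}H^{-1}&=L_i(b_j)\,(\operatorname{Res}X_j^{-1})\,\hat L'_i(b_j)^{-1}.
\end{aligned} \tag{2.11}
$$
If (2.8) holds, then $H=X(T_i\mathbf w_j)$. Reading off the row and column spaces in (2.11) gives (2.9) and (2.10) with $i$ and $j$ interchanged. The other equations follow by symmetry.

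Conversely, suppose that $T_j\mathbf w_i=\mathbf w_i^{X_j}$, which is (2.9). By Lemma 2, the only pole of $H$ is $a_j$, and the only pole of $H^{-1}$ is $b_j$. Lemma 1 shows that $H$ is simple, and (2.11) identifies its polarization as $\mathbf w_j^{X_i}$. This proves (2.8).

Finally, shifting $\mathbf w_i$ first in direction $j$ and then in direction $k$ gives $\mathbf w_i^F$ with $F=X(T_j\mathbf w_k)\star X_j$. By (2.8), $F$ is symmetric in $j$ and $k$. This is the consistency condition. ∎

### 2.4 Hermitian conjugation reduction and continuous limit

Suppose that $A$ and $B$ are Hermitian, $b_i=a_i^*$ and $w_i'=w_i^\dagger$. Then $X_j(z^*)^\dagger=X_j^{-1}(z)$, and so $L_j(b_i)^\dagger=L_j'(a_i)^{-1}$. Thus (2.9) preserves this reduction, and the field on an edge is a point of $\mathrm{Gr}(N_i,n)$.

We call the pencil *definite* if some real linear combination of $A$ and $B$ is positive definite. In that case every point of the Grassmannian is admissible. Indeed, for nonreal $a$, the equation $v^\dagger K(a)v=0$ forces $v^\dagger Av=v^\dagger Bv=0$, and hence $v=0$. Arbitrary data on the coordinate axes therefore determine a solution of (2.9) on all of $\mathbb Z_{\ge0}^d$.

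The pencil (2.2) is definite. For this pencil, take $N_i=n-M_i$ and use the coordinates $\beta_i$ of subsection 2.1. Let $\varepsilon_i\neq0$ be real lattice steps, and set
$$
a_i=s_i+\frac{\mathrm{i}\varepsilon_i}{2},\qquad b_i=a_i^*.
$$
More generally, we allow any analytic function $a_i(\varepsilon_i)$ with this first-order expansion and with $a_i(-\varepsilon_i)=a_i(\varepsilon_i)^*$. Put $\varepsilon=\max_i|\varepsilon_i|$ and $x(m)=(m_1\varepsilon_1,\dots,m_d\varepsilon_d)$.

**Theorem 2.** *In this setting the following statements hold.*

1. *The lattice equations take the form $T_j\beta_i=\beta_i+\varepsilon_jf^\varepsilon_{ij}(\beta_i,\beta_j)$. Here $f^\varepsilon_{ij}$ is real-analytic in $(\beta_i,\beta_j,\varepsilon_i,\varepsilon_j)$ near $\varepsilon_i=\varepsilon_j=0$, where it equals $f_{ij}$.*
2. *The system (2.3) is compatible.*
3. *Let $\beta$ be a smooth solution of (2.3) on a closed box with a corner at the origin, and choose the signs of the steps so that the lattice extends into the box. Let $\beta^\varepsilon$ be the lattice solution that agrees with $\beta$ at the midpoints of the edges on the coordinate axes. Then, for small $\varepsilon$ and all edges in the box,*
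$$
\bigl\|\beta^\varepsilon_i(m)-\beta_i\bigl(x(m)+\tfrac12\varepsilon_i\mathbf e_i\bigr)\bigr\|\le C\varepsilon^2,
$$
*with $C$ independent of the steps.*

*Proof.* (1) Since $w_j^\dagger K(s_j)w_j$ is invertible, $(L_j(b_i)-I)/\varepsilon_j$ is analytic near $\varepsilon_i=\varepsilon_j=0$. Its value there is $\mathrm{i}P_jK(s_i)/(s_i-s_j)$. We renormalize $L_j(b_i)w_i$ so that the rows outside the $i$th block form the identity. Applying $\ell_i$ then gives the claim.

(2) By Theorem 1, $T_kT_j\beta_i=T_jT_k\beta_i$. Let $D_1,D_2$ denote real differentials in the first and second argument. Comparing the coefficients of $\varepsilon_j\varepsilon_k$ shows that $D_1f_{ij}\cdot f_{ik}+D_2f_{ij}\cdot f_{jk}$ is symmetric in $j$ and $k$. This is the compatibility condition.

(3) Changing the sign of $\varepsilon_j$ inverts $L_j$, and changing the sign of $\varepsilon_i$ interchanges $a_i$ and $b_i$. Hence (2.9) and (2.10) give
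$$
f^{\varepsilon_i,\varepsilon_j}_{ij}(\beta_i,\beta_j)=f^{\varepsilon_i,-\varepsilon_j}_{ij}(T_j\beta_i,\beta_j)=f^{-\varepsilon_i,\varepsilon_j}_{ij}(\beta_i,T_i\beta_j).
$$
Differentiating at zero, we find
$$
\partial_{\varepsilon_j}f^\varepsilon_{ij}=\tfrac12D_1f_{ij}\cdot f_{ij},\qquad \partial_{\varepsilon_i}f^\varepsilon_{ij}=\tfrac12D_2f_{ij}\cdot f_{ji}.
$$
Therefore, uniformly on compact sets,
$$
f_{ij}^\varepsilon(\beta_i,\beta_j)=f_{ij}\bigl(\beta_i+\tfrac12\varepsilon_jf_{ij},\ \beta_j+\tfrac12\varepsilon_if_{ji}\bigr)+\mathcal O(\varepsilon^2).
$$

Let $c$ be the center of an elementary square, and substitute the values $\beta_i(c-\frac12\varepsilon_j\mathbf e_j)$ and $\beta_j(c-\frac12\varepsilon_i\mathbf e_i)$ of the smooth solution. The right-hand side becomes $\partial_j\beta_i(c)+\mathcal O(\varepsilon^2)$. The centered difference quotient of $\beta_i$ has the same expansion. So the smooth solution satisfies the lattice equation up to $\mathcal O(|\varepsilon_j|\varepsilon^2)$.

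Let $E_i(m)$ be the error to be estimated. As long as the errors are at most $1$,
$$
E_i(m+\mathbf e_j)\le E_i(m)+C_0|\varepsilon_j|\bigl(E_i(m)+E_j(m)+\varepsilon^2\bigr),
$$
and $E_i=0$ on the $i$th axis. Induction on $\sum_km_k$ gives
$$
E_i(m)+\varepsilon^2\le\varepsilon^2\exp\Bigl(2C_0\sum_km_k|\varepsilon_k|\Bigr).
$$
For small $\varepsilon$ this bound is below $1$ throughout the box, which closes the induction. ∎

A compatible system of the form (2.3) has a unique smooth local solution for smooth data $\beta_i$ prescribed on the $x_i$-axes. This is a classical theorem of Darboux; see [16], which also contains stability arguments of the kind used above. Statement (3) thus applies to all smooth Goursat data on a sufficiently small box.

## 3 Solitons of the matrix modified KP equation

We return to an arbitrary pencil. Put $\partial=\partial_x$, $\mathcal K=A-B\partial$ and $[U,V]_C=UCV-VCU$. For $n\times n'$ matrix functions $U,V$ of $(x,y,t)$, consider the linear problem
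$$
\begin{gathered}
\Psi_y=\Psi_{xx}+U\mathcal K\Psi,\qquad \Psi_t=\Psi_{xxx}+\mathcal N\mathcal K\Psi,\\
\mathcal N=\tfrac32U\partial+f,\qquad f=\tfrac34(U_x+V)-\tfrac38UBU.
\end{gathered} \tag{3.1}
$$
Up to sign, the commutator of the two operators in (3.1) is $\mathcal P\mathcal K$, where
$$
\mathcal P=U_t-\mathcal N_y+[\partial^2,\mathcal N]-[\partial^3,U]+U\mathcal K\mathcal N-\mathcal N\mathcal KU.
$$
The coefficient of $\partial^2$ in $\mathcal P$ vanishes identically. The other two coefficients vanish when
$$
\begin{aligned}
2f_x-[U,f]_B&=\tfrac32(U_y+U_{xx}-UBU_x),\\
U_t-U_{xxx}-f_y+f_{xx}+[U,f]_A&=UBf_x-fBU_x+\tfrac32(UAU_x-UBU_{xx}).
\end{aligned}
$$
In terms of $V$, these equations become
$$
\begin{aligned}
V_x&=U_y+\tfrac12[U,V]_B,\\
4U_t&=U_{xxx}+3V_y+3(UAU)_x-3[U,V]_A+\tfrac34[UBU,V]_B\\
&\quad+\tfrac32\bigl([U_{xx},U]_B-UBU_xBU-U_xBV-VBU_x+UAUBU-UBUAU\bigr).
\end{aligned} \tag{3.2}
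$$
For $B=O$, this is the matrix KP equation of [10]. For $K(z)=zI$, it is the matrix mKP equation. For scalars, it is the $(2+1)$-dimensional Gardner equation [17].

Let $\vartheta(z)=xz+yz^2+tz^3$. If $K(z)=zI-S$, then (3.2) is the ordinary matrix mKP equation on a constant background. Indeed, conjugation by $e^{\vartheta(S)}$ turns (3.1) into the same problem for $K(z)=zI$, with potential
$$
\hat U=2S+e^{-\vartheta(S)}Ue^{\vartheta(S)}. \tag{3.3}
$$

To construct solitons, take admissible polarizations $\mathbf w_1,\dots,\mathbf w_p$ with pairwise distinct $a_j,b_j$, and invertible $N_j\times N_j$ matrices $C_j$. Put $\theta_j=\vartheta(a_j)-\vartheta(b_j)$. We determine $n\times N_j$ matrices $c_j$ by
$$
X=\sum_j\frac{c_jw_j'}{z-a_j},\qquad L_X(b_j)w_j+e^{\theta_j}c_jC_j=O\quad(1\le j\le p). \tag{3.4}
$$
This is a square linear system with block matrix $\Gamma_{ij}+\delta_{ij}e^{\theta_j}C_j$, where
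$$
\Gamma_{ij}=\frac{G_{ij}(b_j)}{b_j-a_i},\qquad G_{ij}(z)=w_i'K(z)w_j. \tag{3.5}
$$
Wherever this matrix and $I-B\phi$ are invertible, we set
$$
\phi=\sum_jc_jw_j',\qquad U=-2\phi_x(I-B\phi)^{-1}. \tag{3.6}
$$
For $p=1$, the identity $G(a)=G(b)+(b-a)w'Bw$ gives
$$
U=2(b-a)e^\theta\,w\,\Omega_b^{-1}C\,\Omega_a^{-1}w',\qquad \Omega_z=\frac{G(z)}{b-a}+e^\theta C. \tag{3.7}
$$
This line soliton decays as $e^\theta\to0$ or $\infty$. Its column and row spaces are exactly its polarization $\mathbf w$.

For a set $J\subset\{1,\dots,p\}$ and $j\notin J$, define recursively
$$
F_\emptyset=O,\qquad \mathbf w_j^J=\mathbf w_j^{F_J},\qquad F_{J\cup\{j\}}=X(\mathbf w_j^J)\star F_J.
$$
The $\mathbf w_j^J$ are the solution of (2.9) on the edges of a unit cube, so $F_J$ does not depend on the order of the elements of $J$. We assume that all $\mathbf w_j^J$ are admissible. This holds for generic data, and always under the Hermitian reduction for a definite pencil.

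**Theorem 3.** *The function (3.6) solves (3.2) with a suitable $V$. Keep $\theta_j$ fixed, and let $e^{\theta_i}\to0$ for $i\in J$ and $e^{\theta_k}\to\infty$ for $k\notin J\cup\{j\}$. Then $U$ tends to the soliton (3.7) with polarization $\mathbf w_j^J$, wherever that soliton is defined. Consequently, the polarizations on the four legs of a crossing of two solitons are related by (2.9).*

*Proof.* Put $\psi=Xe^{\vartheta}$ and $\Phi=e^\vartheta I+\mathcal K\psi$. As $z\to\infty$,
$$
\Phi=\bigl(I-B\phi+\mathcal O(z^{-1})\bigr)e^\vartheta.
$$
Define $Y$ by $Ye^\vartheta=\psi_y-\psi_{xx}-U\Phi$. By (3.6), $Y(\infty)=-2\phi_x-U(I-B\phi)=O$. Hence $Y=\sum_jy_jw_j'/(z-a_j)$, where
$$
y_je^{\vartheta(a_j)}=\mathcal D\bigl(c_je^{\vartheta(a_j)}\bigr),\qquad \mathcal D=\partial_y-\partial^2-U\mathcal K.
$$
Moreover, $\mathcal D(L_Xe^\vartheta)=YKe^\vartheta$. Multiplying (3.4) by $e^{\vartheta(b_j)}$ and applying $\mathcal D$ gives
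$$
Y(b_j)K(b_j)w_j+e^{\theta_j}y_jC_j=O.
$$
This is the homogeneous version of (3.4), so $Y=O$.

Next, $\psi_t-\psi_{xxx}=(-3z\phi_x+\mathcal O(1))e^\vartheta$. There is therefore a unique $f$ for which $(\psi_t-\psi_{xxx}-\mathcal N\Phi)e^{-\vartheta}$ vanishes at infinity, and the same argument shows that this expression is zero. We thus have
$$
\begin{aligned}
\psi_y&=\psi_{xx}+U\Phi,&\qquad \psi_t&=\psi_{xxx}+\mathcal N\Phi,\\
\Phi_y&=\Phi_{xx}+\mathcal KU\Phi,& \Phi_t&=\Phi_{xxx}+\mathcal K\mathcal N\Phi.
\end{aligned}
$$
The identity $\psi_{yt}=\psi_{ty}$ now reads $\mathcal P\Phi=O$. The expansion of $\Phi$ at infinity forces $\mathcal P=O$, which is (3.2).

To find the limit, divide the $k$th equation of (3.4) by $e^{\theta_k}$ for each $k\notin J\cup\{j\}$. The limiting system consists of $c_k=O$ for these $k$, the equations $L_X(b_i)w_i=O$ for $i\in J$, and the $j$th equation.

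Write $F=F_J$ and $\mathbf w_j^J=(\hat w_j,\hat w_j')$. Any $X_i$ with $i\in J$ can be made the rightmost factor of $F$. By (2.4) and (2.6), it follows that

* $\operatorname{Res}_{a_i}F$ has right factor $w_i'$, and $L_F(b_i)w_i=O$;
* $\operatorname{Res}_{b_i}F^{-1}$ has left factor $w_i$, and $w_i'L'_{F^{-1}}(a_i)=O$.

If $X$ solves the limiting equations with indices other than $j$, the second property shows that $Z=X\star F^{-1}$ has no pole except $a_j$. Thus
$$
X=Z\star F,\qquad Z=\frac{c_j\hat w_j'}{z-a_j}.
$$
Conversely, the first property shows that every such $X$ solves those equations. The $j$th equation becomes $L_Z(b_j)\hat w_j+e^{\theta_j}c_jC_j=O$, which is the one-soliton system for $\mathbf w_j^J$.

The limiting system therefore has a unique solution, so its matrix is invertible. Hence $\phi$ is analytic in the variables $e^{\theta_i},e^{\theta_j},e^{-\theta_k}$ at the limit point, and both $\phi$ and $\phi_x$ converge. In the limit, with $\phi_Z=c_j\hat w_j'$,
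$$
\phi=\phi_ZL'_F(\infty)+\text{const},\qquad I-B\phi=(I-B\phi_Z)L'_F(\infty).
$$
The constant invertible factor $L_F'(\infty)$ cancels in (3.6), which leaves (3.7). ∎

## 4 Yang–Baxter map

Following the convention of [4], we define $R:(\mathbf w_1,\mathbf w_2)\mapsto(\tilde{\mathbf w}_1,\tilde{\mathbf w}_2)$ by
$$
X(\tilde{\mathbf w}_1)\star X(\tilde{\mathbf w}_2)=X(\mathbf w_2)\star X(\mathbf w_1). \tag{4.1}
$$
By Theorem 1, $R=\Pi_2\circ\Pi_1^{-1}$, where
$$
\Pi_1(\mathbf w_1,\mathbf w_2)=(\mathbf w_1,T_1\mathbf w_2),\qquad \Pi_2(\mathbf w_1,\mathbf w_2)=(T_2\mathbf w_1,\mathbf w_2).
$$
Each $\Pi_i$ fixes one polarization and moves the other by invertible linear maps, so it is birational. Equations (2.9) and (2.10) give, in the notation (3.5),
$$
\begin{aligned}
\tilde w_1&=w_1+\frac{a_2-b_2}{a_1-a_2}\,w_2\,G_{22}(b_2)^{-1}G_{21}(a_1),\\
\tilde w_1'&=w_1'+\frac{b_2-a_2}{b_1-b_2}\,G_{12}(b_1)G_{22}(a_2)^{-1}w_2',\\
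\tilde w_2&=w_2+\frac{b_1-a_1}{b_2-b_1}\,w_1\,G_{11}(a_1)^{-1}G_{12}(b_2),\\
\tilde w_2'&=w_2'+\frac{a_1-b_1}{a_2-a_1}\,G_{21}(a_2)G_{11}(b_1)^{-1}w_1'.
\end{aligned} \tag{4.2}
$$

The map can be twisted by symmetries of the pencil. Fix a commutative group of pairs $(D,D')$ of invertible matrices with $K(z)D=D'K(z)$. It acts by the $\star$-automorphisms $X\mapsto DXD'^{-1}$, and on polarizations by $D\mathbf w=(Dw,w'D'^{-1})$. If we attach such a pair to each factor, the Lax matrices become $L(\mathbf w_i)D_i$, and $R$ is replaced by
$$
R^D=(\mathrm{id}\times D_1^{-1})\circ R\circ(D_2\times\mathrm{id}).
$$

**Theorem 4.** *For every pencil, all ranks $N_i$ for which admissible polarizations exist, and pairwise distinct $a_i,b_i$, the maps $R$ and $R^D$ are birational and satisfy the parameter-dependent Yang–Baxter equation (1.1). The map of [4] is $R^D$ for $K(z)=\mathrm{diag}(I_M,zI_N)$.*

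*Proof.* We use the standard refactorization argument [2,14]. Both sides of (1.1) refactorize $X_3\star X_2\star X_1$ into a product of simple elements in the order $1,2,3$. It suffices to show that such a product $F$ determines its factors.

By (2.4), the row space of $\operatorname{Res}_{a_3}F$ and the column space of $\operatorname{Res}_{b_3}F^{-1}$ give the polarization of the rightmost factor. We remove this factor and repeat. For $R^D$, the same argument applies in the semidirect product with the commutative group of twists.

The Lax matrix of [4] is
$$
\mathcal L=\begin{bmatrix}\mu I&O\\O&\xi I\end{bmatrix}+\frac{\mu\nu-\xi\eta}{\xi\zeta^2+\nu}\begin{bmatrix}q\\-\xi\zeta I\end{bmatrix}(\xi\eta I-rq)^{-1}\begin{bmatrix}r&-\xi\zeta I\end{bmatrix}.
$$
Set $z=\zeta^2$, $D=D'=\mathrm{diag}(\mu I,\xi I)$ and
$$
w=\begin{bmatrix}q\\-\xi I\end{bmatrix},\quad w'=\begin{bmatrix}r/\mu&-I\end{bmatrix},\quad a=-\frac\nu\xi,\quad b=-\frac\eta\mu.
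$$
Then $G(b)=(rq-\xi\eta I)/\mu$, and (2.5) gives
$$
\mathrm{diag}(I,\zeta I)^{-1}\,\mathcal L\;\mathrm{diag}(I,\zeta I)=L(\mathbf w;z)D.
$$
Since $\det K\not\equiv0$, the matrix $L_X$ determines $X$. The two refactorization problems therefore coincide. ∎

Two consequences follow by combining this with the earlier sections.

First, for the pencil (2.2), Theorem 2 gives
$$
R_{ij}:(\beta_i,\beta_j)\mapsto\bigl(\beta_i+\varepsilon_jf_{ij}+\mathcal O(\varepsilon_j\varepsilon),\ \beta_j-\varepsilon_if_{ji}+\mathcal O(\varepsilon_i\varepsilon)\bigr)
$$
for all pairs $i<j$ at once. Each Thirring direction uses a point at which the pencil loses rank. The pencil of [4] has only two such points, $z=0$ and $z=\infty$.

The discrete Thirring model of [4] itself is the case $d=2$. Its two Lax matrices, the temporal one in its rescaled form, are untwisted matrices (2.5) with
$$
w_1=\begin{bmatrix}q\\-I\end{bmatrix},\quad a_1=-\frac{2\mathrm{i}}{\varDelta},\qquad w_2=\begin{bmatrix}-I\\u^\dagger\end{bmatrix},\quad a_2=\frac{\mathrm{i}h}{2}.
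$$
The substitution $z=(\hat z-1)/\hat z$ brings them to the setting of Theorem 2, with $s_1=0$, $s_2=1$, $\varepsilon_1=-\varDelta$ and $\varepsilon_2=h$. That scheme is therefore convergent of second order.

Second, by Theorem 3, $R$ is the soliton scattering map
$$
\bigl(\mathbf w_1^J,\mathbf w_2^{J\cup\{1\}}\bigr)\mapsto\bigl(\mathbf w_1^{J\cup\{2\}},\mathbf w_2^J\bigr).
$$
The pencil of [4] is Möbius equivalent to $zI-S$ with two eigenvalues. In view of (3.3), this answers the question in [4]. *Up to the twist, which is a symmetry of the background, Tsuchida's map is the scattering map of line solitons of the matrix mKP equation on a constant diagonal background with two distinct eigenvalues.* Here the polarizations are measured in the frame $e^{\vartheta(S)}$.

We now turn to the Hermitian reduction for a definite pencil. Let $d\sigma$ be the unitarily invariant measure on $\mathrm{Gr}(N_i,n)$, and put
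$$
d\rho_i=\Bigl(\frac{\det w^\dagger w}{|\det w^\dagger K(b_i)w|}\Bigr)^nd\sigma,\qquad Q_i(w)=\arg\det w^\dagger K(b_i)w.
$$
The Grassmannian is simply connected, so $Q_i$ has a continuous branch.

**Theorem 5.** *For a definite pencil, $R$ is a real-analytic diffeomorphism of $\mathrm{Gr}(N_1,n)\times\mathrm{Gr}(N_2,n)$. It preserves $d\rho_1\,d\rho_2$ and $Q_1+Q_2$.*

*Proof.* Every polarization is admissible, so $\Pi_1$ and $\Pi_2$ are real-analytic diffeomorphisms. Let $\hat G_{ii}$ be formed from the representatives (2.9) of the shifted polarizations. We first show that
$$
\frac{\det\hat G_{22}(b_2)}{\det G_{22}(b_2)}=\frac{\det\Gamma}{\det\Gamma_{11}\det\Gamma_{22}}=\frac{\det\hat G_{11}(b_1)}{\det G_{11}(b_1)}=:\kappa, \tag{4.3}
$$
where $\Gamma$ is the $2\times2$ block matrix (3.5).

Put $\hat w_2'=w_2'L_1'(a_2)^{-1}$. For some constant matrix $C$,
$$
Y(z):=\frac{\hat w_2'L_1'(z)}{z-a_2}=\frac{w_2'}{z-a_2}+\frac{Cw_1'}{z-a_1}.
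$$
Also $YK=\hat w_2'KL_1/(z-a_2)$. Evaluating $YKw_1$ at $b_1$ and $YKw_2$ at $b_2$ gives
$$
\Gamma_{21}+C\Gamma_{11}=O,\qquad \Gamma_{22}+C\Gamma_{12}=\frac{\hat G_{22}(b_2)}{b_2-a_2}.
$$
The Schur complement formula yields the first equality in (4.3). The second follows by symmetry.

The pullback of $d\sigma$ under $g\in GL_n$ is $|\det g|^{2N}\bigl(\det w^\dagger w/\det w^\dagger g^\dagger gw\bigr)^nd\sigma$. Hence the Jacobians of $\Pi_1$ and $\Pi_2$ relative to $d\rho_1d\rho_2$ are
$$
|\det L_1(b_2)|^{2N_2}|\kappa|^{-n}\quad\text{and}\quad|\det L_2(b_1)|^{2N_1}|\kappa|^{-n}.
$$
By (2.5),
$$
\det L(z)=\Bigl(\frac{z-b}{z-a}\Bigr)^N\frac{\det G(a)}{\det G(b)},
$$
and the last factor has modulus one. Since $|b_2-a_1|=|b_1-a_2|$, the two Jacobians are equal. Thus $R$ preserves the measure.

By (4.3), the function $(Q_1+Q_2)\circ R-(Q_1+Q_2)$ takes values in $2\pi\mathbb Z$. It is continuous, hence constant. Its integral against the invariant measure vanishes, so it is zero. ∎

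It follows that $R$ preserves the product of the measures $e^{-\tau Q_i}d\rho_i$ for every real $\tau$. It therefore has the independence-preserving property studied in [18]. For invariant measures in the case of a constant pencil, compare [19].

The theorem applies to the reduced map of [4], because $K(1)=I$ and the twists are scalar multiples of unitary matrices commuting with $K$. The poles of that map are only points where the solution leaves an affine chart. For the scalar discrete Thirring model, the conserved charge is
$$
\arctan\frac{\varDelta|q|^2}{2}+\arctan\frac{h|u|^2}{2}.
$$

Finally, different pencils give genuinely different maps. Take a definite pencil with $n=3$ and $N_1=N_2=1$. By (4.2), the fixed points of $R$ in $\mathbb P^2\times\mathbb P^2$ form the disjoint union of the diagonal and the set
$$
\{w_2^\dagger Aw_1=w_2^\dagger Bw_1=0\}.
$$
For $K=I$, this set is a real six-dimensional manifold. For $K=\mathrm{diag}(1,1,z)$, it is a union of two four-manifolds meeting along a two-sphere, and so it is not a manifold. For (2.2) with three distinct eigenvalues, it is the graph of a standard Cremona transformation (after conjugating $w_2$), which is a smooth four-manifold. No two of these three maps are topologically conjugate.

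## 5 Concluding remarks

We have associated a Yang–Baxter map with every matrix pencil. The matrix soliton maps of [9,10] correspond to constant pencils, and the Thirring map of [4] to a pencil with two eigenvalues. With more eigenvalues, the Yang–Baxter equation itself has a Thirring-type continuous limit, namely the compatibility of (2.3). For $K(z)=zI-S$, the pencil records the background on which the mKP solitons propagate.

Two questions are not settled here. We have constructed an invariant volume but no invariant symplectic structure, so we make no claim of Liouville integrability for the transfer maps. Also, the lattice solutions exist globally on the Grassmannians, but for $d\ge3$ we have not determined when solutions of the continuous system (2.3) are global. It is also natural to ask for explicit maps attached to the other compatible multiplications of [12].
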